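# Mathias–Prikry forcings of summable ideals: classification up to forcing equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodounský, Guzmán and Hrušák proved that the Mathias–Prikry forcings of any two tall summable ideals embed completely into each other, and asked whether they are forcing equivalent. We show that the answer is negative, and classify these forcings by an explicit series test. For example, the forcing of the harmonic ideal determines that ideal up to isomorphism among tall summable ideals. As an application, we obtain continuum many $F_{\sigma\delta}$ ideals whose quotients are proper and pairwise forcing inequivalent. Up to a Cohen factor, we also characterize equivalence and complete embeddability for the forcings of arbitrary tall P-ideals.

## 1. Introduction

Ideals live on countably infinite sets, are proper, and contain all finite sets. An ideal is *tall* if every infinite set has an infinite subset in it. It is a *P-ideal* if any countably many of its members are almost contained in a single member.

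Write $\mathbb M_I$ for the Mathias–Prikry forcing of the filter dual to $I$, and $\mathbb C$ for Cohen forcing. We write $\mathbb P\simeq\mathbb Q$ if the Boolean completions $\mathrm{RO}(\mathbb P)$ and $\mathrm{RO}(\mathbb Q)$ are isomorphic. Two forcings are *somewhere equivalent* if their completions are isomorphic below some nonzero elements. It is standard that this holds exactly when they can produce the same generic extension.

A *weight* on $X$ is a function $\mu\colon X\to(0,1]$ that tends to $0$ and has infinite sum. Put $\mu(A)=\sum_{i\in A}\mu_i$ and $I_\mu=\{A:\mu(A)<\infty\}$. The ideals $I_\mu$ are exactly the tall summable ideals, and they are P-ideals.

### Previous results

Chodounský, Guzmán and Hrušák [1, Theorem 8] proved that $\mathrm{RO}(\mathbb M_I)$ embeds completely into $\mathrm{RO}(\mathbb M_J)$ for all tall summable $I,J$. They asked whether always $\mathbb M_I\simeq\mathbb M_J$ [1, Question 9]. I know of no later progress on this question.

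Their motivation was the forcing version of Farah's problem [2] of counting definable quotients $\mathcal P(\omega)/I$. Oliver [6] found continuum many nonisomorphic quotients by $F_{\sigma\delta}$ ideals, but these are not distinguished as forcings (see [1, §2]). Steprāns [8] found continuum many forcing inequivalent quotients by *coanalytic* ideals. The authors of [1] considered using summable ideals to obtain $F_{\sigma\delta}$ examples, and concluded from bi-embeddability that this was likely to fail. We show that it succeeds.

### New results

Let $I,J$ be ideals on $X,Y$. For $f\colon X\to[Y]^{<\omega}$ and $B\subseteq Y$, put
$$S[B]=\{i\in X:f(i)\cap B\ne\emptyset\},\qquad S_n=S[\{n\}].$$
Write $I\preceq J$ if, for some $f$, the family $\{S[B]:B\in J\}$ is a cofinal subset of $(I,\subseteq)$. Composing the maps $S$ shows that $\preceq$ is transitive.

The *profile* of a weight $\mu$ is the sequence
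$$a_k=2^{-k}|X_k|,\qquad\text{where } X_k=\{i:2^{-k-1}<\mu_i\le2^{-k}\}\quad(k\in\omega).$$
For profiles $a,b$ and $c\in\omega$, define
$$\rho^c_k=\begin{cases}0&\text{if }a_k\le2^cb_j\text{ for some }j\text{ with }|j-k|\le c,\\[2pt]
\min\Big(\{1\}\cup\big\{(a_k/b_j)^{2^{j+c-k}}:j<k-c,\ b_j>0\big\}\Big)&\text{otherwise.}\end{cases}$$
Write $a\lhd b$ if $\sum_k a_k\rho_k^c<\infty$ for some $c$.

**Theorem A.** For weights $\mu,\nu$ with profiles $a,b$, the following are equivalent.

1. $\mathbb M_{I_\mu}\simeq\mathbb M_{I_\nu}$.
2. $\mathbb M_{I_\mu}$ and $\mathbb M_{I_\nu}$ are somewhere equivalent.
3. $I_\mu\preceq I_\nu$ and $I_\nu\preceq I_\mu$.
4. $a\lhd b$ and $b\lhd a$.

A nonincreasing weight on $\omega$ is *doubling* if $\inf_n\mu_{2n}/\mu_n>0$.

**Theorem B.**

1. Let $\mu,\nu$ be nonincreasing weights on $\omega$, at least one of them doubling. Then $\mathbb M_{I_\mu}\simeq\mathbb M_{I_\nu}$ if and only if $I_\mu=I_\nu$. In particular, the weights $(n+1)^{-p}$, $0<p\le1$, give pairwise inequivalent forcings.
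2. Every $K_\sigma$ equivalence relation is Borel reducible to the relation $\mathbb M_{I_\mu}\simeq\mathbb M_{I_\nu}$ on weights. Hence this relation is not Borel reducible to the orbit relation of any Borel action of a Polish group.
3. There are continuum many $F_{\sigma\delta}$ ideals whose quotient forcings are proper and pairwise not even somewhere equivalent.

The structural results need no definability assumption.

**Theorem C.** Let $I,J$ be ideals on $X,Y$.

1. If both are tall P-ideals, then $\mathbb M_I\times\mathbb C\simeq\mathbb M_J\times\mathbb C$ if and only if $I\preceq J\preceq I$.
2. If $I$ is a P-ideal, then $\mathrm{RO}(\mathbb M_I)$ embeds completely into $\mathrm{RO}(\mathbb M_J\times\mathbb C)$ if and only if there are families $H_i\subseteq[Y]^{<\omega}$, $i\in X$, such that the sets
$$\Phi(B)=\{i:B\text{ meets every member of }H_i\},\qquad B\in J,$$
form a cofinal subset of $(I,\subseteq^*)$.

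### The forcing

We present $\mathbb M_I$ as the set of pairs $(s,A)$ with $s$ finite, $A\in I$ and $s\cap A=\emptyset$. The order is $(t,B)\le(s,A)$ iff $t\supseteq s$ and $B\supseteq A$. For $X=\omega$, the conditions in which $s\cup A$ contains every number below $\max s$ form a dense copy of the usual presentation.

The generic filter consists of the $(s,A)$ with $s\subseteq x$ and $x\cap A=\emptyset$, where $x$ is the generic set. A ground model set has finite intersection with $x$ exactly when it belongs to $I$. For direct sums, $\mathbb M_{I\oplus J}\cong\mathbb M_I\times\mathbb M_J$.

## 2. From an isomorphism to a reduction

**Proposition 1.** If $I,J$ are tall P-ideals and $\mathbb M_I,\mathbb M_J$ are somewhere equivalent, then $I\preceq J$.

*Proof.* Identify the two isomorphic relative algebras with one algebra $\mathbb B$. It carries names $\dot x\subseteq X$ and $\dot y\subseteq Y$ for the two generic sets. For $(s,A)\in\mathbb M_I$ and $(u,B)\in\mathbb M_J$, put
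$$[s,A]=\|s\subseteq\dot x,\ \dot x\cap A=\emptyset\|,\qquad [u,B]=\|u\subseteq\dot y,\ \dot y\cap B=\emptyset\|.$$
Write $s\Vdash^*\varphi$ if $[s,A]\le\|\varphi\|$ for some $A\in I$ disjoint from $s$. For fixed $s$, the set of such $\varphi$ is closed under finite conjunctions.

Call a finite $s\subseteq X$ *good* if for every $B\in J$ there is a finite $D$ with $s\Vdash^*\dot y\cap B\subseteq D$. Define $\Vdash^*$ and goodness for finite $u\subseteq Y$ symmetrically.

**Step 1: for good $s$, one finite set works for all $B$.** Let
$$D_s=\{n\in Y:\text{it is not the case that }s\Vdash^* n\notin\dot y\}.$$
Given $B\in J$, take $D$ as in the definition of goodness. Then $D_s\cap B\subseteq D$. Since $B$ was arbitrary and $J$ is tall, $D_s$ is finite. Adding the finitely many statements $n\notin\dot y$ for $n\in D\setminus D_s$ gives
$$s\Vdash^*\dot y\cap B\subseteq D_s\qquad\text{for all }B\in J.\tag{1}$$
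Symmetrically, for each good $u$ there is a finite $E_u\subseteq X$ with
$$u\Vdash^*\dot x\cap A\subseteq E_u\qquad\text{for all }A\in I.\tag{2}$$

**Step 2: finding good sets.** For each $s$ that is not good, choose a counterexample $B_s\in J$. Take $B^*\in J$ almost containing all the $B_s$. If some $[s,A]$ forces $\dot y\cap B^*$ into a fixed finite set, it does the same for each $\dot y\cap B_{s'}$, so $s$ must be good. Choose $A^*\in I$ symmetrically.

Conditions of each of the two forcings are dense in $\mathbb B$. Take $(u_0,B_0)\in\mathbb M_J$ lying in $\mathbb B$ and deciding both finite sets $\dot y\cap B^*$ and $\dot x\cap A^*$. Then take $(s_0,A_0)\in\mathbb M_I$ below it.

Every finite $u\supseteq u_0$ disjoint from $B_0$ is good. Call a finite $s$ *admissible* if $s\supseteq s_0$ and $s\cap A_0=\emptyset$. An admissible $s$ is good, and $[s,A]\neq0$ for every $A\in I$ disjoint from $s$.

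**Step 3: linking finite sets.** For admissible $s$, let $L(s)$ be the set of finite $u\subseteq Y$ such that
$$[s,A]\wedge[u,B]\ne0\quad\text{whenever }(s,A)\in\mathbb M_I\text{ and }(u,B)\in\mathbb M_J.$$
Each $u\in L(s)$ is contained in $D_s$, so $L(s)$ is finite. Since $[s,A_0]\le[u_0,B_0]$, each $u\in L(s)$ contains $u_0$ and misses $B_0$, and hence is good.

We claim that
$$s\Vdash^*\dot y\cap D_s\in L(s).\tag{3}$$
Let $v\subseteq D_s$ with $v\notin L(s)$, and take $A,B$ with $[s,A]\wedge[v,B]=0$. By (1), we may enlarge $A$ so that $[s,A]$ forces $\dot y\cap B\subseteq D_s$. Below $[s,A]$, the equality $\dot y\cap D_s=v$ would imply $v\subseteq\dot y$ and $\dot y\cap B=\emptyset$. So $[s,A]$ forces that equality to fail. There are only finitely many $v$, which proves (3). In particular, $L(s)\ne\emptyset$.

**Step 4: the reduction.** Put $D=D_{s_0}$. Take $A_1\supseteq A_0$ such that $[s_0,A_1]$ forces $\dot y\cap D\in L(s_0)$, and let
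$$W=s_0\cup A_1\cup\bigcup_{v\in L(s_0)}E_v\ \in I.$$
For $i\notin W$, choose $u_i\in L(s_0\cup\{i\})$ and put $f(i)=u_i\setminus D$. On $W$, let $f$ be constantly equal to some singleton. For $i\notin W$, the compatibility of $[s_0\cup\{i\},A_1]$ with $[u_i,D\setminus u_i]$ shows that $u_i\cap D\in L(s_0)$.

Let $B\in J$. By (1), some $[s_0,A]$ forces $\dot y\cap B\subseteq D$. For $i\notin W\cup A$, the compatibility of $[s_0\cup\{i\},A]$ with $[u_i,\emptyset]$ gives $f(i)\cap B=\emptyset$. Thus $S[B]\subseteq W\cup A\in I$.

Now let $Z\in I$. For each $v\in L(s_0)$, use (2) to choose $B_v\in J$ disjoint from $v$ such that $[v,B_v]$ forces $\dot x\cap Z\subseteq E_v$. Let $i\in Z\setminus W$ and $v=u_i\cap D$. If $u_i\cap B_v=\emptyset$, then $[u_i,B_v]\le[v,B_v]$ forces $i\notin\dot x$, contrary to $u_i\in L(s_0\cup\{i\})$. So $B_v$ meets $u_i\setminus v=f(i)$.

Therefore $Z\setminus W\subseteq S[\bigcup_vB_v]$, and this finite union belongs to $J$. One further point of $Y$ covers $W$. ∎

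## 3. From reductions to an isomorphism

We show that each forcing absorbs the other as a factor, in the spirit of Pełczyński's decomposition method for Banach spaces.

**Proposition 2.** If $I$ is a P-ideal and $I\preceq J$, then $\mathbb M_I\times\mathbb M_J\simeq\mathbb M_J\times\mathbb C$.

*Proof.* Let $f$ witness $I\preceq J$. Every $f(i)$ is nonempty, because $\{i\}\in I$.

Choose $W\in I$ almost containing every $S_n$. The forcing $\mathbb M_I$ is the product of $\mathbb M_{I\restriction(X\setminus W)}$ and an atomic forcing with countably many atoms. The latter factor is absorbed by $\mathbb C$. So we may discard $W$ and assume that every $S_n$ is finite.

For finite $s\subseteq X$ and $u\subseteq Y$, put $w=w(s,u)=u\cup\bigcup_{i\in s}f(i)$. For $B\in J$ disjoint from $w$, define
$$q(s,u,B)=\Big(\big(s,\ S[B\cup w]\setminus s\big),\ \big(u,\ (B\cup w)\setminus u\big)\Big)\in\mathbb M_I\times\mathbb M_J.$$
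The set $Q$ of these conditions is dense. Indeed, given $((s,A),(u,B_0))$, choose $B_1\in J$ with $B_0\subseteq B_1$ and $A\subseteq S[B_1]$. Then $q(s,u,B_1\setminus w)$ extends the given condition.

The order on $Q$ is as follows, where $w=w(s,u)$:
$$q(s',u',B')\le q(s,u,B)\iff s'\cap S[w]=s,\quad u'\cap w=u,\quad B'\supseteq B.\tag{4}$$
To check this, put $w'=w(s',u')$, and note that $s\subseteq S[w]$ and $s\cap S[B]=\emptyset$. The left side gives the two equalities, together with $s'\cap S[B]=u'\cap B=\emptyset$. Thus $B\cap w'=\emptyset$, and $B\subseteq B'\cup w'$ yields $B\subseteq B'$. Conversely, the right side gives $w\subseteq w'$ and $B\cap w'=\emptyset$. Hence $s'\cap S[B]=u'\cap B=\emptyset$, and the required inclusions follow.

By (4), the map $\pi\colon Q\to\mathbb M_J$ given by $q(s,u,B)\mapsto(w,B)$ preserves order. It is a projection: it sends the top condition to the top condition, and if $(w',B')\le(w,B)$, then $q(s,u\cup(w'\setminus w),B')$ extends $q(s,u,B)$ and maps to $(w',B')$. So $Q\simeq\mathbb M_J*\pi^{-1}[\dot G]$.

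Let $G$ be $\mathbb M_J$-generic, with generic set $y$. Consider the countable poset
$$T=\{(s,u):w(s,u)\subseteq y\},$$
ordered by the two equalities in (4). The map $q(s,u,B)\mapsto(s,u)$ from $\pi^{-1}[G]$ to $T$ is onto and preserves order. It also preserves incompatibility. Indeed, suppose $(s',u')\in T$ extends the images of two conditions with third coordinates $B_1,B_2$. Both sets miss $y$, so $q(s',u',B_1\cup B_2)$ is a common extension in $\pi^{-1}[G]$. Therefore $\pi^{-1}[G]\simeq T$.

Finally, $T$ is atomless. Let $(s,u)\in T$. Since $S[B\cup w]\ne X$ for all $B\in J$, genericity gives an $i$ with $f(i)\subseteq y\setminus w$. The pairs $(s\cup\{i\},u)$ and $(s,u\cup f(i))$ both extend $(s,u)$. They are distinct and have the same value of $w(\cdot,\cdot)$, so they are incompatible.

Thus $T\simeq\mathbb C$, and $Q\simeq\mathbb M_J*\dot{\mathbb C}\simeq\mathbb M_J\times\mathbb C$. ∎

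**Proof of Theorem C(1).** If $I\preceq J\preceq I$, Proposition 2 gives
$$\mathbb M_I\times\mathbb C\simeq\mathbb M_I\times\mathbb M_J\simeq\mathbb M_J\times\mathbb C.$$
For the converse, Proposition 2 applied to $I\preceq I$ gives $\mathbb M_I\times\mathbb C\simeq\mathbb M_{I\oplus I}$, and likewise for $J$. Apply Proposition 1 to $I\oplus I$ and $J\oplus J$, in both directions. It remains to note that $I\preceq I\oplus I\preceq I$, by the maps $i\mapsto\{(i,0)\}$ and $(i,e)\mapsto\{i\}$. ∎

**Corollary 3.** For every weight $\mu$, we have $\mathbb M_{I_\mu}\simeq\mathbb M_{I_\mu}\times\mathbb C$.

*Proof.* Enumerate $\mu$ in nonincreasing order. Since $\sum_n(\mu_{2n}-\mu_{2n+1})<\infty$, the weights $(\mu_{2n})_n$ and $(\mu_{2n+1})_n$ define the same ideal $I_0$. Hence $I_\mu\cong I_0\oplus I_0$, and $\mathbb M_{I_\mu}\simeq\mathbb M_{I_0}\times\mathbb C$ by Proposition 2. Now use $\mathbb C\times\mathbb C\simeq\mathbb C$. ∎

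Proposition 1, Theorem C(1) and Corollary 3 prove the equivalence of (1), (2) and (3) in Theorem A.

## 4. The series test

Theorem A now follows from the next proposition.

**Proposition 4.** For weights $\mu,\nu$ with profiles $a,b$, we have $I_\mu\preceq I_\nu$ if and only if $a\lhd b$.

Rounding weights up to powers of $2$ changes neither the ideals nor the profiles. So we assume that $\mu=2^{-k}$ on $X_k$ and $\nu=2^{-j}$ on the corresponding sets $Y_j$. Thus $a_k=\mu(X_k)$ and $b_j=\nu(Y_j)$.

We use the following *splitting fact*. A finite set of total weight $r$, whose points have weight at most $\varepsilon$, can be partitioned into at most $2r/\varepsilon+1$ pieces of weight at most $\varepsilon$. Indeed, in such a partition with the fewest pieces, at most one piece has weight $\le\varepsilon/2$.

### Necessity

**Lemma 5.** If $f$ witnesses $I_\mu\preceq I_\nu$, then there are $K\ge1$ and $W\in I_\mu$ such that:

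(i) $\mu(S_n\setminus W)\le K\nu_n$ for every $n$;

(ii) every finite $Z\subseteq X$ is contained in some $S[B]$ with $\nu(B)\le K(\mu(Z)+1)$.

*Proof.* First let $\varphi\colon I_\mu\to[0,\infty)$ be any monotone subadditive function. It is bounded on $\{Z:\mu(Z)\le\delta\}$ for some $\delta>0$. Otherwise there are $Z_m$ with $\mu(Z_m)\le2^{-m}$ and $\varphi(Z_m)\ge m$, and $\varphi$ cannot be finite on their union. Only finitely many points have weight above $\delta$. The splitting fact therefore gives a constant $K_0$ with $\varphi(Z)\le K_0(\mu(Z)+1)$ for all finite $Z$.

Applying this to $\varphi(Z)=\inf\{\nu(B):Z\subseteq S[B]\}$ gives (ii). Applying it to $B\mapsto\mu(S[B])$ on $I_\nu$ gives $K_1\geq 1$ with $\mu(S[B])\le K_1(\nu(B)+1)$ for finite $B$.

Build $B^*\subseteq Y$ by running through $Y$. Add $n$ if $\mu(S_n\setminus S[B])>2K_1\nu_n$, where $B$ is the set chosen so far. At every stage,
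$$2K_1\nu(B)\le\mu(S[B])\le K_1(\nu(B)+1).$$
So $\nu(B^*)\le1$. The set $W=S[B^*]$ belongs to $I_\mu$ and satisfies (i) with constant $2K_1$. ∎

Assume $I_\mu\preceq I_\nu$, and fix $f,K,W$ as in the lemma. We apply (ii) to a random set and use Chernoff's exponential moment method.

Put $\theta=1/(8K^2)$. Choose $c$ so large that
$$2^c\ge8K,\qquad K(2c+1)2^{-c}\le\frac1{16},\qquad Ke^{-2^c/(4K)}\le\frac\theta{16}.$$
Write $\rho_k=\rho_k^c$ and $q_k=\rho_k/2$. The indices with $\mu(X_k\cap W)>a_k/2$ contribute at most $2\mu(W)$ to $\sum a_k\rho_k$. Let $E$ be any finite set of the other indices, all with $\rho_k>0$. It suffices to bound
$$\sigma=\sum_{k\in E}a_kq_k$$
independently of $E$.

Form $Z$ by including each point of $X_k\setminus W$, for $k\in E$, independently with probability $\theta q_k$. Then $\mathbb E\mu(Z)\ge\theta\sigma/2$.

Let $n\in Y_j$. By (i), $Z\cap S_n$ meets $X_k$ only if $k\ge j-c$. Write $\mu(Z\cap S_n)=N_n+F_n$, where $N_n$ is the contribution of the indices $|k-j|\le c$ and $F_n$ that of the indices $k>j+c$. Let $\Omega_n$ be the event $F_n>\nu_n/(2K)$. By (i),
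$$F_n\le\frac{\nu_n}{2K}+K\nu_n\mathbf 1_{\Omega_n}.$$
Summing over a set $B$ supplied by (ii) gives
$$\mu(Z)\le\frac{\mu(Z)+1}{2}+\sum_{n\in Y}N_n+K\sum_{n\in Y}\nu_n\mathbf 1_{\Omega_n}.$$
Taking expectations,
$$\frac{\theta\sigma}4\le\frac12+\sum_n\mathbb EN_n+K\sum_n\nu_n\Pr(\Omega_n).\tag{5}$$

For $k\in E$ and $|j-k|\le c$ we have $b_j<2^{-c}a_k$, since $\rho_k>0$. So (i) gives
$$\sum_n\mathbb EN_n\le\sum_{k\in E}\sum_{|j-k|\le c}\theta q_kKb_j\le\frac{\theta\sigma}{16}.\tag{6}$$

For the last sum in (5), fix $j$ such that $Y_j\ne\emptyset$ and $E$ has an element above $j+c$. Other $j$ contribute nothing. Let
$$\lambda=\min\{2^k\ln(1/q_k):k\in E,\ k>j+c\},$$
attained at $k=k(j)$, and put $t=\lambda+2^{j+c}$.

If $i\in X_k$ with $k\in E$ and $k>j+c$, then $q_k\le e^{-\lambda\mu_i}$ and $2^{j+c}\mu_i\le1/2$. Using $e^z-1\le ze^z$, we obtain
$$\theta q_k(e^{t\mu_i}-1)\le\theta t\mu_ie^{1/2}\le2\theta t\mu_i.$$
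For $n\in Y_j$, independence and (i) now give
$$\mathbb Ee^{tF_n}\le\exp(2\theta tK\nu_n)=\exp\big(t\nu_n/(4K)\big).$$
Put $k=k(j)$ and $L=2^{k-j-c}$. Then $t\nu_n=2^c+2^cL\ln(1/q_k)$. By Markov's inequality and $2^c\ge 8K$,
$$\Pr(\Omega_n)\le e^{-t\nu_n/(4K)}\le e^{-2^c/(4K)}q_k^{L+1}.$$
The definition of $\rho_k$ gives $b_j\rho_k^L\le a_k$. Consequently
$$\sum_{n\in Y_j}\nu_n\Pr(\Omega_n)\le e^{-2^c/(4K)}\,a_kq_k\,2^{-L}.$$
Different $j$ with the same $k(j)$ give different positive integers $L$. Summing over $j$, we get
$$K\sum_n\nu_n\Pr(\Omega_n)\le Ke^{-2^c/(4K)}\sigma\le\frac{\theta\sigma}{16}.\tag{7}$$
Inequalities (5)–(7) yield $\sigma\le4/\theta$. Hence $a\lhd b$.

### Sufficiency

Suppose $\sum a_k\rho_k<\infty$, where $\rho_k=\rho^c_k$, and put $d=c+3$. We divide the indices $k$ with $a_k>0$ into three types. For each type, we define $f$ on the union $X'$ of the corresponding sets $X_k$ so that it witnesses $I_\mu\restriction X'\preceq I_\nu$ (allowing this restriction to be improper). The union of the three maps then witnesses $I_\mu\preceq I_\nu$.

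**Type 1: $\rho_k>1/2$.** Here $\mu(X')<\infty$. Let $f$ be constantly equal to a singleton.

**Type 2: $\rho_k\le1/2$, and $a_k\le2^cb_j$ for some $j$ with $|j-k|\le d$.** Then $|X_k|\le2^{c+d}|Y_j|$, so there is an at most $2^{c+d}$-to-one map $X_k\to Y_j$. Together these maps form a map $g\colon X'\to Y$ whose fibres have bounded size and which changes weights by a factor of at most $2^d$. So $g$ preserves finiteness of weight under both images and preimages. Put $f(i)=\{g(i)\}$.

**Type 3: all remaining $k$.** Here $0<\rho_k\le1/2$, and the minimum defining $\rho_k$ is attained at some $j=j(k)<k-c$. As $a_k<b_j$ and $k$ is not of Type 2, we have $j<k-d$. With $L_k=2^{k-j-d}$ we get $a_k=b_j\rho_k^{8L_k}$, that is,
$$|X_k|=2^dL_k\rho_k^{8L_k}|Y_j|.\tag{8}$$

Fix $j$. Since $|X_k|\ge1$ and $\rho_k\le 1/2$, equation (8) shows that only finitely many $k$ have $j(k)=j$. Put
$$W_j=\bigcup_{j(k)=j}X_k,\qquad r_j=\sum_{j(k)=j}a_k\rho_k,\qquad\varepsilon=2^{-j-d}.$$
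Every point of $W_j$ has weight at most $\varepsilon$. Give each $i\in X_k\subseteq W_j$ the *reduced weight* $2^{-k}\rho_k$. By the splitting fact, partition $W_j$ into at most $2r_j/\varepsilon+1$ nonempty groups, each of reduced weight at most $\varepsilon$. Let $\mathcal T_j$ be the family of all sets $T$ that lie within one group and satisfy $\mu(T)\le\varepsilon$.

We claim that $|\mathcal T_j|\le2^d|Y_j|$. For a group $G$, let $\lambda$ be the maximum of $2^k\ln(1/\rho_k)$ over the $k$ with $X_k\cap G\ne\emptyset$, attained at $k_G$. For $i\in X_k\cap G$ we have $\lambda\ge2^k\ln2$, and hence
$$e^{-\lambda\mu_i}\le\rho_k\le2\lambda\cdot2^{-k}\rho_k.$$
The number of subsets of $G$ of weight at most $\varepsilon$ is therefore at most
$$\sum_{T\subseteq G}e^{\lambda(\varepsilon-\mu(T))}=e^{\lambda\varepsilon}\prod_{i\in G}(1+e^{-\lambda\mu_i})\le e^{3\lambda\varepsilon}=\rho_{k_G}^{-3L_{k_G}}.$$
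At most $|X_k|$ groups have $k_G=k$. By (8),
$$|\mathcal T_j|\le\sum_{j(k)=j}|X_k|\rho_k^{-3L_k}\le2^d|Y_j|\sum_{L\ge1}L2^{-5L}\le2^d|Y_j|,$$
as claimed.

Distribute the members of $\mathcal T_j$ among the points of $Y_j$, at most $2^d$ to each point. For $i\in W_j$, let $f(i)$ be the set of $n\in Y_j$ that received a set containing $i$. Do this for every $j$. For $n\in Y_j$ we have $\mu(S_n\cap X')\le2^d\varepsilon=\nu_n$, so $\mu(S[B]\cap X')\le\nu(B)$ for every $B$.

Conversely, let $Z\subseteq X'$ have finite weight. Applying the splitting fact in each group, we write $Z\cap W_j$ as a union of at most $2\mu(Z\cap W_j)/\varepsilon+2r_j/\varepsilon+1$ members of $\mathcal T_j$. Hence $Z\subseteq S[B]$ for a set $B$ with
$$\nu(B)\le\sum_j\Big(2^{d+1}\big(\mu(Z\cap W_j)+r_j\big)+2^{-j}\Big)<\infty.$$
This proves Proposition 4 and Theorem A. ∎

## 5. Proof of Theorem B

### Part (1): rigidity

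Rounding up to powers of $2$ preserves monotonicity and doubling, so assume both weights are rounded. By Theorem A and symmetry, it suffices to show that $a\lhd b$ implies $I_\nu\subseteq I_\mu$.

Let $c$ witness $a\lhd b$. The set $W=\bigcup\{X_k:\rho^c_k>1/2\}$ has finite weight. For every other $k$, the definition of $\rho_k^c$ gives some $j\le k+c$ with $|X_k|\le\gamma_{k-j}|Y_j|$, where
$$\gamma_l=4^c\quad(|l|\le c),\qquad\gamma_l=2^{\,l-2^{l-c}}\quad(l>c).$$
Choose an integer $M\ge\sum_{l\ge-c}\gamma_l$. For every $t>0$,
$$|\{i\notin W:\mu_i\ge t\}|\le M\,|\{n:2^c\nu_n\ge t\}|.$$
The sets $\{n:\mu_{Mn}\ge t\}$ and $\{n:2^c\nu_n\ge t\}$ are initial segments of $\omega$, and the first has size $\lceil|\{i:\mu_i\ge t\}|/M\rceil$. Thus
$$|\{n:2^c\nu_n<t\le\mu_{Mn}\}|\le|\{i\in W:\mu_i\ge t\}|.$$
Integrating over $t$ shows that $e_n=\max(0,\mu_{Mn}-2^c\nu_n)$ satisfies $\sum_ne_n\le\mu(W)<\infty$.

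If $\mu$ is doubling, then for some constant $K$ and all $n$,
$$\mu_n\le K\mu_{Mn}\le K2^c\nu_n+Ke_n.$$
If $\nu$ is doubling, then for some constant $K$ and all $m$, with $n=\lfloor m/M\rfloor$,
$$\mu_m\le\mu_{Mn}\le2^c\nu_n+e_n\le K\nu_m+e_n.$$
In both cases $\mu$ is bounded by a multiple of $\nu$ plus a summable sequence. Hence $I_\nu\subseteq I_\mu$.

The weights $(n+1)^{-p}$ are doubling. For $p<q$, the set $\{\lfloor m^{1/p}\rfloor:m\ge1\}$ belongs to the ideal for $q$ but not to the ideal for $p$. ∎

**Example.** The doubling assumption cannot be dropped. Let $b_{4^m}=m^{2^m}$ for $m\ge1$, with all other entries $0$. Let $a$ agree with $b$, except that $a_{4^m+m}=1$ for $m\ge1$. Let $\mu,\nu$ be rounded weights with these profiles. Clearly $b\lhd a$. Also $a\lhd b$, because $\rho^1_{4^m+m}\le m^{-2}$. So the two forcings are equivalent.

The ideals are not isomorphic. If $h$ were an isomorphism, then $|\log_2(\nu_{h(i)}/\mu_i)|\ge m$ for $i\in X_{4^m+m}$. The ratio would therefore tend to $0$ or to $\infty$ along a set of infinite weight for both $\mu$ and $\nu\circ h$. Such a set has a subset of finite weight for exactly one of them, a contradiction.

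### Part (2): complexity

Rosendal [7] proved that the relation $\sup_m|z(m)-z'(m)|<\infty$ on $\prod_m\{0,\dots,m\}$ is a complete $K_\sigma$ equivalence relation. For $z$ in this space, let $\mu^z$ be the nonincreasing rounded weight with profile $a^z_{4^m}=2^{z(m)}$ and all other entries $0$. The map $z\mapsto\mu^z$ is continuous.

Fix $c$ and consider the test for $a^z\lhd a^{z'}$. For all sufficiently large $m$, we have $\rho^c_{4^m}=0$ if $z(m)\le z'(m)+c$, and otherwise
$$\rho^c_{4^m}\ge(2^{-m})^{2^{c+4^{m-1}-4^m}}\ge\tfrac12.$$
Thus $a^z\lhd a^{z'}$ if and only if $\sup_m(z(m)-z'(m))<\infty$. By Theorem A, our map is a reduction.

The final assertion follows from the theorem of Kechris and Louveau [5] that the $K_\sigma$ relation $E_1$ is not Borel reducible to the orbit relation of a Borel action of a Polish group. ∎

### Part (3): quotients

For a weight $\mu$ on $\omega$, identify the generic set with its characteristic function, and let
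$$\mathrm{tr}_\mu=\{T\subseteq2^{<\omega}:\ \Vdash_{\mathbb M_{I_\mu}}\dot x\restriction n\in T\text{ for only finitely many }n\}.$$
Hrušák and Zapletal [4] proved that the Mathias–Prikry forcing of a P-ideal has continuous reading of names. Their theorem on trace ideals then says that $\mathcal P(2^{<\omega})/\mathrm{tr}_\mu$ is proper and is equivalent to $\mathbb M_{I_\mu}$ followed by an $\aleph_0$-distributive forcing.

The ideal $\mathrm{tr}_\mu$ is $F_{\sigma\delta}$, as noted in [1, §2]. Here is a verification. Say that an extension $t$ of $s\in2^{<\omega}$ *avoids* $A$ if $t$ vanishes on $A\cap[|s|,|t|)$. Call $s$ *rich* for $T$ if, for each $A\in I_\mu$, some proper extension of $s$ in $T$ avoids $A$. The ideal $I_\mu$ is the union of the compact sets $\mathcal K_m=\{A:\mu(A)\le m\}$, so richness is a $G_\delta$ property of $T$.

By density, $T\notin\mathrm{tr}_\mu$ if and only if there are $s$, $m$ and $A\in\mathcal K_m$ such that all extensions of $s$ avoiding $A$ are rich. Fix $s$ and $m$. By compactness, such an $A$ exists exactly when the following holds: if $F$ is a finite set of extensions of $s$ and each $A\in\mathcal K_m$ is avoided by some member of $F$, then $F$ has a rich member. This is a $G_\delta$ condition on $T$. So the complement of $\mathrm{tr}_\mu$ is $G_{\delta\sigma}$.

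Now suppose that the quotients by $\mathrm{tr}_\mu$ and $\mathrm{tr}_\nu$ have a common generic extension $V[x][H]=V[y][H']$, where $x,y$ are the Mathias–Prikry generic sets. The second steps add no reals, so $V[x]=V[y]$. By Theorem A, $\mathbb M_{I_\mu}\simeq\mathbb M_{I_\nu}$. Part (1) shows that the weights $(n+1)^{-p}$, $0<p\le1$, give the required family. ∎

## 6. Complete embeddings: proof of Theorem C(2)

Call $\mathcal H\subseteq[X]^{<\omega}$ *universal* if each $A\in I$ is disjoint from some member of $\mathcal H$. A set $x$ in an extension is *Mathias-like* for $I$ if it has finite intersection with each member of $I$ and contains a member of each universal ground model family. We use the following result [1, Corollary 5], which builds on Hrušák and Minami [3]:

> If $\mathbb P$ adds a Mathias-like set for $I$, then $\mathrm{RO}(\mathbb M_I)$ embeds completely into $\mathrm{RO}(\mathbb P\times\mathbb C)$.

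**Necessity.** A complete embedding gives an $\mathbb M_J\times\mathbb C$-name $\dot x$ for an $\mathbb M_I$-generic set. There are a finite $u\subseteq Y$ and $r\in\mathbb C$ such that, for each $A\in I$, some condition $(u,B,r)$ forces $\dot x\cap A$ into a fixed finite set. Otherwise, take $A^*\in I$ almost containing a counterexample for each of the countably many pairs $(u,r)$. Any condition deciding $\dot x\cap A^*$ then gives a contradiction.

Put
$$H_i=\{v\setminus u:\text{some }(v,B,r')\le(u,\emptyset,r)\text{ forces }i\in\dot x\}.$$
For $B\in J$, we have $i\in\Phi(B)$ if and only if $(u,B\setminus u,r)$ forces $i\notin\dot x$. A generic set meets every ground model set outside $I$, so $\Phi(B)\in I$. Cofinality follows from the choice of $(u,r)$.

**Sufficiency.** Call a finite $u\subseteq Y$ *bad* if some $A_u\in I$ is not almost contained in $\Phi(B)$ for any $B\in J$ disjoint from $u$. Since $I$ is a P-ideal, there is $B_0\in J$ with $A_u\subseteq^*\Phi(B_0)$ for all bad $u$. Thus $B_0$ meets every bad set. For the $\mathbb M_J$-generic set $y$, put
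$$x=\{i:\text{some member of }H_i\text{ is contained in }y\setminus B_0\}.$$
We show that $x$ is Mathias-like. Fix $(u,B)\in\mathbb M_J$.

Let $A\in I$. The set $u\setminus B_0$ is not bad, so $A\subseteq^*\Phi(B')$ for some $B'\in J$ disjoint from it. The extension $(u,B\cup(B'\setminus B_0))$ forces $x\cap\Phi(B')=\emptyset$, and hence forces $x\cap A$ to be finite.

Let $\mathcal H$ be universal. Choose $h\in\mathcal H$ disjoint from $\Phi(B\cup B_0)$. For each $i\in h$, choose $v_i\in H_i$ disjoint from $B\cup B_0$. The extension $(u\cup\bigcup_{i\in h}v_i,B)$ forces $h\subseteq x$. ∎

The bi-embeddability theorem of [1] is a special case. Given weights $\mu,\nu$, choose disjoint finite sets $G_i\subseteq Y$ with $\mu_i\le\nu(G_i)\le2\mu_i$. Put $H_i=\{\{n\}:n\in G_i\}$, and apply Theorem C(2) and Corollary 3.
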